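\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\ns}{NS}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\res}{Res}
\newcommand{\xx}{\mathcal{X}}
\newcommand{\ov}{\overline}
\newcommand{\xbar}{\ov{\xx}}
\newcommand{\kbar}{\ov{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qp}{q_{\pp}}
\newcommand{\kp}{\kappa_{\pp}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ql}{\qq_{\ell}}

\begin{document}

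\title[A short proof of the Hindry--Pacheco theorem]
{A short proof of the Hindry--Pacheco theorem on the rank of Jacobians
over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:\xx\to C$ be a fibred surface over a number field. Hindry and
Pacheco deduced from Tate's conjecture for $\xx$ a formula for the
Mordell--Weil rank of the generic Jacobian, modulo its constant part, as a
mean value of Frobenius traces. We give a short proof. All the geometry
comes from one elementary exact sequence of Picard groups. No intersection
theory, Albanese varieties or Artin $L$-functions are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and $G_k=\gal(\kbar/k)$. Consider a flat
$k$-morphism $f:\xx\to C$ from a surface to a curve, both smooth,
projective and geometrically irreducible. Its generic fibre $X$ is to be a
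smooth, geometrically irreducible curve of genus $g\ge1$ over $K=k(C)$.
Write $J_X$ for the Jacobian of $X$ and $(\tau,B)$ for the $K/k$-trace of
$J_X$. The fibration need not have a section or be minimal, and multiple
fibres are allowed. We are concerned with the two integers
\[
r=\rk\bigl(J_X(K)/\tau B(k)\bigr),\qquad
\rho=\rk\ns(\xx/k)=\rk\ns(\xbar)^{G_k}.
\]

\begin{notation}
A bar denotes base change to an algebraic closure, and $H^i$ is \'etale
cohomology with coefficients in $\ql$. A prime $\pp$ of $k$ has residue
field $\kp$, norm $\qp$ and geometric Frobenius $F_\pp$. For a projective
scheme $Y$ over $\kp$, or over $k$ with cohomology unramified at $\pp$, put
\[
a_\pp(Y)=\tr(F_\pp\mid H^1(\ov Y)),\qquad
b_\pp(Y)=\tr(F_\pp\mid H^2(\ov Y)).
\]
Fix a finite set $S$ of primes, containing those above $\ell$, outside
which $\xx$, $C$, $f$ and $B$ have good reduction. Reductions carry the
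index $\pp$. Enlarging $S$ affects neither the hypotheses nor the
conclusions of Theorem~\ref{main}, and we do so freely.
\end{notation}

With $\xx_{\pp,c}=f_\pp^{-1}(c)$, the \emph{average trace} and the
\emph{reduced average trace} are
\[
A_\pp(\xx)=\frac1{\qp}\sum_{c\in C_\pp(\kp)}a_\pp(\xx_{\pp,c}),\qquad
A^*_\pp(\xx)=A_\pp(\xx)-a_\pp(B).
\]
Singular fibres are included in the sum. Since they are proper, it makes no
difference whether their cohomology is taken with compact supports.
Finally, for $\Re(s)>2$, let
\[
L_2(s)=L_2(\xx/k,s)=\prod_{\pp\notin S}
\det\bigl(1-F_\pp\,\qp^{-s}\mid H^2(\xbar)\bigr)^{-1}.
\]

\begin{conjecture}[Tate \cite{Ta1}]\label{tate}
At $s=2$ the function $L_2(s)$ has a pole of order $\rho$.
\end{conjecture}

\begin{remark}\label{conv}
(1) If $L_2$ is meromorphic near $2$, poles and residues have their usual
meaning. Following \cite[Remarque 1.2]{HP}, we also allow a reading that
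assumes no continuation. The conjecture then says that $(s-2)^\rho L_2(s)$
has a finite nonzero limit as $s\to2$ in $\Re(s)>2$, and $\res_{s=1}\phi$
means $\lim_{s\to1}(s-1)\phi(s)$. We take this last limit in an arbitrary
sector $|\arg(s-1)|\le\theta<\pi/2$; see Remark~\ref{approach}.

(2) As in \cite[\S2]{HP}, the Euler factors at $S$ are left out. Restoring
them, each with an $\ell$ prime to $\pp$, changes nothing. Their reciprocal
roots have modulus at most $\qp$, by the weight-monodromy theorem for
surfaces \cite{RZ,dJ}, so they have no zero or pole in $\Re(s)>1$.
\end{remark}

We give a new proof of the following result.

\begin{theorem}[{Hindry--Pacheco \cite[Th\'eor\`eme 1.3]{HP}}]\label{main}
If Conjecture~\ref{tate} holds for $\xx$, then
\begin{equation}\label{an}
\res_{s=1}\ \sum_{\pp\notin S}-A^*_\pp(\xx)\frac{\log\qp}{\qp^{s}}=r.
\end{equation}
If moreover $L_2$ continues analytically to the line $\Re(s)=2$, apart from
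its pole at $s=2$, and has no zero on that line, then
\begin{equation}\label{tb}
\lim_{T\to\infty}\frac1T\sum_{\pp\notin S,\ \qp\le T}
-A^*_\pp(\xx)\log\qp=r.
\end{equation}
\end{theorem}

\begin{remark}
Formula \eqref{tb} was conjectured by Nagao \cite{Na} for elliptic curves
over $\qq(t)$. Rosen and Silverman \cite{RS} introduced \eqref{an} and
proved the theorem for non-split elliptic surfaces with a section. Wazir
\cite{Wa} treated elliptic threefolds. Wong \cite{Wo} obtained \eqref{an}
in any genus when $B=0$ and no fibre is multiple. The general statement is
that of \cite{HP}, and Hindry, Pacheco and Wazir \cite{HPW} extended it to
higher dimension. We keep the basic idea of \cite{RS}, which is to count
$\xx_\pp(\kp)$ in two ways.
\end{remark}

\begin{remark}
Most of the work in \cite{HP} goes into two geometric facts: the isogeny
$\pic^0_{\xx/k}\sim J_C\times B$ and the Shioda--Tate formula (compare
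\cite{Ta2,Sh}). The isogeny takes three separate arguments, which use a
multisection, the negativity of the intersection form on a fibre, and the
Albanese variety together with the $K/k$-image. The formula is then
obtained by constructing a sublattice of $\ns(\xbar)$ and finding a basis
of it. That lattice must also be reduced modulo $\pp$, and its Artin
$L$-function controlled by the Artin--Brauer theorem. The geometric part of
\cite{HPW} follows the same plan.

None of these steps occurs below. We split one exact sequence of Picard
groups into a complex of abelian varieties and a complex of finitely
generated groups. The two have the same cohomology up to a shift, so this
cohomology is finite, and both facts follow at once. The singular fibres
enter only through two finite $G_k$-sets, for which Dedekind zeta functions
suffice.

This argument has two close antecedents. Over a finite field, where abelian
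varieties have finitely many rational points, Lichtenbaum, Ramachandran and
Suzuki \cite[\S2]{LRS} read off the Shioda--Tate formula from a sequence
equivalent to ours. The idea of playing divisibility against finite
generation is taken from Kahn \cite[Lemme 3]{Ka}. He uses it on an abelian
scheme to prove surjectivity onto the trace, and deduces the Lang--N\'eron
theorem and formulas of Shioda--Tate type. Here it is applied to all terms
of the complex together.
\end{remark}

\section{Dirichlet series and Tate's conjecture}

This section collects the analysis that we need, all of it classical.

\begin{notation}
For a bounded family $(u_\pp)_{\pp\notin S}$ and $\Re(s)>1$, put
\[
D(u_\pp;s)=\sum_{\pp\notin S}u_\pp\frac{\log\qp}{\qp^s}.
\]
Write $\phi\approx\psi$ when $\phi-\psi$ extends holomorphically to a
neighbourhood of the closed half-plane $\Re(s)\ge1$. For a finite set $E$
with a continuous action of $G_k$, let $n(E)$ be the number of orbits and
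$n_\pp(E)$ the number of fixed points of $F_\pp$. We put the primes at
which $E$ ramifies into $S$.
\end{notation}

By Deligne's theorem \cite[Th\'eor\`eme 1.6]{De}, Frobenius on $H^i$ of a
smooth projective variety over $\kp$ has an integral characteristic
polynomial, with roots of modulus $\qp^{i/2}$. In particular,
$b_\pp(\xx)/\qp$ is real and bounded, and $a_\pp(B)/\qp$ is real and
$O(\qp^{-1/2})$.

\begin{lemma}\label{series}
We have
\[
D\Bigl(\frac{a_\pp(B)}{\qp};s\Bigr)\approx0,\quad
D\Bigl(\frac{b_\pp(\xx)}{\qp};s\Bigr)\approx-\frac{L_2'}{L_2}(s+1),\quad
D(n_\pp(E);s)\approx\frac{n(E)}{s-1}.
\]
\end{lemma}

\begin{proof}
The first series converges for $\Re(s)>1/2$. For the second, write the
eigenvalues of $F_\pp$ on $H^2(\xbar)$ as $\qp\alpha_{\pp,j}$, with
$|\alpha_{\pp,j}|=1$. Then
\[
-\frac{L_2'}{L_2}(s+1)=\sum_{\pp\notin S}\sum_{m\ge1}\sum_j
\alpha_{\pp,j}^m\frac{\log\qp}{\qp^{ms}},
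\]
and the part with $m\ge2$ converges for $\Re(s)>1/2$.

For the third we may assume that $E$ is one orbit, hence the set of
$k$-embeddings into $\kbar$ of a number field $k_E$. Then $n_\pp(E)$ counts
the primes of $k_E$ above $\pp$ of norm $\qp$, and the same expansion gives
$D(n_\pp(E);s)\approx-\zeta_{k_E}'/\zeta_{k_E}(s)$. The meromorphic
function $\zeta_{k_E}$ has a simple pole at $1$ and no other zero or pole
in $\Re(s)\ge1$ \cite[Chapters VIII and XV]{La}. This gives the result.
\end{proof}

\begin{lemma}\label{taub}
If $(u_\pp)$ is real and bounded and $D(u_\pp;s)\approx\mu/(s-1)$, then
$T^{-1}\sum_{\qp\le T}u_\pp\log\qp\to\mu$ as $T\to\infty$.
\end{lemma}

\begin{proof}
The Wiener--Ikehara theorem \cite[Chapter XV]{La} says the following: if
$c_m\ge0$, and $\sum c_mm^{-s}$ converges for $\Re(s)>1$ and is
$\approx\nu/(s-1)$, then $T^{-1}\sum_{m\le T}c_m\to\nu$. Choose
$\lambda>\sup|u_\pp|$. Since $D(1;s)\approx1/(s-1)$, the theorem applies to
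$D(\lambda+u_\pp;s)$ and to $D(\lambda;s)$. Subtract the two limits.
\end{proof}

\section{Geometric tools}

Let $\Delta\subset C(\kbar)$ be the set of points with singular fibre, and
$I$ the set of irreducible components of these fibres. Both are finite
$G_k$-sets. We regard $\zz^\Delta$ and $\zz^I$ as groups of divisors on
$\ov C$ and $\xbar$. Put $K'=\kbar(C)$ and $X'=X\times_KK'$, so that
$\gal(K'/K)=G_k$. Let $J_C$ be the Jacobian of $C$, and
$P=\pic^0_{\xx/k}$ the Picard variety of $\xx$. We use three general facts.

\begin{itemize}
\item The group $\ns(\xbar)=\pic(\xbar)/P(\kbar)$ is finitely generated
(the theorem of the base).
\item For an abelian variety $A$ over $k$, every homomorphism $A_K\to J_X$
is the composite of $\tau$ with a $k$-homomorphism $A\to B$. In
characteristic zero $\tau$ is injective \cite[\S6]{Co}.
\item The group $J_X(K')$ is the degree zero part of $\pic(X')$. Indeed,
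the obstruction to representing a point by a line bundle lies in the Brauer
group of $K'$ \cite[\S8.1]{BLR}, which is zero by Tsen's theorem.
\end{itemize}

\begin{lemma}\label{seq}
The sequence of $G_k$-modules
\[
M:\qquad 0\to\zz^\Delta\xrightarrow{\partial_0}\pic(\ov C)\oplus\zz^I
\xrightarrow{\partial_1}\pic(\xbar)\xrightarrow{\partial_2}\pic(X')\to0
\]
is exact, where $\partial_0(d)=([d],-f^*d)$,
$\partial_1([e],V)=[f^*e+V]$, and $\partial_2$ is restriction.
\end{lemma}

\begin{proof}
The curve $X'$ has the same function field as $\xbar$, and its closed
points are the generic points of the prime divisors of $\xbar$ that lie in
no fibre. So $\partial_2$ is onto, and its kernel consists of the classes
of divisors supported in fibres. These divisors are exactly the $f^*e+V$
with $V\in\zz^I$, because the fibres outside $\Delta$ are reduced and
irreducible.

Suppose that $f^*e+V=\dv(h)$. Then $h$ has no zero or pole on $X'$, so
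$h\in K'$. Hence $V=-f^*d$ with $d=e-\dv_{\ov C}(h)$. This forces
$d\in\zz^\Delta$, and $([e],V)=\partial_0(d)$. Finally
$\partial_1\partial_0=0$, and $\partial_0$ is injective because $f^*$ is
injective on divisors.
\end{proof}

\begin{proposition}\label{geom}
The abelian variety $P$ is $k$-isogenous to $J_C\times B$, and
\begin{equation}\label{rank}
r=\rho-2-n(I)+n(\Delta).
\end{equation}
\end{proposition}

\begin{proof}
Pull-back along $X\to\xx\times_kK$ is a homomorphism $P_K\to J_X$, so it
factors through a $k$-homomorphism $P\to B$. Identifying $B(\kbar)$ with
$\tau B(\kbar)\subset\pic(X')$, we obtain a subcomplex $M_0$ of $M$ and a
quotient complex $N=M/M_0$:
\[
\begin{array}{rccccccccccc}
M_0:&0&\to&0&\to&J_C(\kbar)&\to&P(\kbar)&\to&B(\kbar)&\to&0,\\[3pt]
N:&0&\to&\zz^\Delta&\to&\zz\oplus\zz^I&\to&\ns(\xbar)&\to&Q&\to&0.
\end{array}
\]
Here $Q=\pic(X')/\tau B(\kbar)$ is a quotient of $\ns(\xbar)$, so all terms
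of $N$ are finitely generated. As $M$ is exact,
\[
H^i(N)\cong H^{i+1}(M_0)\qquad\text{for every }i.
\]
The left side is finitely generated. The right side is the group of
$\kbar$-points of a proper algebraic group, namely a kernel modulo an image
in a complex of abelian varieties. The points of its identity component
form a group that is both divisible and finitely generated, hence zero.
\emph{So $M_0$ and $N$ both have finite cohomology.}

For $M_0$, this gives the isogeny, by Poincar\'e's reducibility theorem.

For $N$, apply the functor $(-)^{G_k}\otimes\qq$. It kills finite groups,
and it is exact on discrete $G_k$-modules because $H^1(G_k,-)$ is torsion.
It therefore turns $N$ into an exact sequence, and
\[
n(\Delta)-(1+n(I))+\rho-\rk Q^{G_k}=0.
\]
The degree makes $Q$ an extension of an infinite cyclic group with trivial
action by $J_X(K')/\tau B(\kbar)$. Exactness of the same functor gives
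$\rk Q^{G_k}=1+r$, and \eqref{rank} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

Formula \eqref{rank} has a counterpart at each prime, with fixed points in
place of orbits. To prove it we use two standard properties of any
projective $k$-scheme $Y$, smooth or not \cite{SGA}. For almost all $\pp$,
constructibility and proper base change give
$H^i(\ov Y)\cong H^i(\ov Y_\pp)$, compatibly with Frobenius. Moreover,
$\#Y_\pp(\kp)=\sum_i(-1)^i\tr(F_\pp\mid H^i(\ov Y_\pp))$ by Grothendieck's
trace formula. In \cite{HP} the trace formula is applied to each singular
fibre modulo $\pp$. We apply it to their union, which is defined over $k$.

\begin{proposition}\label{count}
For all but finitely many $\pp$,
\begin{equation}\label{local}
-A^*_\pp(\xx)=\frac{b_\pp(\xx)}{\qp}-2-n_\pp(I)+n_\pp(\Delta)
-\frac{a_\pp(B)}{\qp}.
\end{equation}
\end{proposition}

\begin{proof}
Write $q=\qp$. View $\Delta$ as a reduced subscheme of $C$, and let
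$Z=f^{-1}(\Delta)$ with its reduced structure. The fibres of $f$ are
geometrically connected, by Zariski's connectedness theorem, so
$H^0(\ov Z)=\ql^\Delta$. Also $H^2(\ov Z)=\ql(-1)^I$: deleting the finitely
many singular points of $\ov Z$ does not change $H^2_c$, and Poincar\'e
duality applies to what remains.

For almost all $\pp$, the fibres of $f_\pp$ outside $\Delta_\pp$ are smooth
and geometrically connected, and $\ov Z_\pp$ is, up to nilpotents, the
disjoint union of the geometric fibres over $\Delta_\pp$. Frobenius
permutes the corresponding summands of $H^1(\ov Z_\pp)$, and only those
over rational points contribute to its trace. Thus
\[
\#Z_\pp(\kp)=n_\pp(\Delta)-\sum_{c\in\Delta_\pp(\kp)}a_\pp(\xx_{\pp,c})
+q\,n_\pp(I).
\]
There are $q+1-a_\pp(C)-n_\pp(\Delta)$ other points $c\in C_\pp(\kp)$, and
the fibre over each has $q+1-a_\pp(\xx_{\pp,c})$ rational points. Adding
up,
\begin{equation}\label{first}
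\#\xx_\pp(\kp)=(q+1)\bigl(q+1-a_\pp(C)\bigr)
+q\bigl(n_\pp(I)-n_\pp(\Delta)-A_\pp(\xx)\bigr).
\end{equation}

On the other hand, let $V_\ell P$ be the rational Tate module of $P$. The
Kummer sequence and a polarization give
$H^1(\xbar)\cong V_\ell P(-1)\cong H^1(\ov P)$. Poincar\'e duality then
gives $H^3(\xbar)\cong H^1(\ov P)(-1)$. By Proposition~\ref{geom} we have
$a_\pp(P)=a_\pp(C)+a_\pp(B)$, so the trace formula for $\xx$ reads
\begin{equation}\label{second}
\#\xx_\pp(\kp)=1+q^2+b_\pp(\xx)-(q+1)\bigl(a_\pp(C)+a_\pp(B)\bigr).
\end{equation}
Equating \eqref{first} and \eqref{second} and dividing by $q$ gives
\eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Lambda(s)=(s-1)^\rho L_2(s+1)$. This function is holomorphic and
nonzero for $\Re(s)>1$. Apply Lemma~\ref{series} to each term of
\eqref{local}, taking for the constant $2$ a set of two fixed points. By
\eqref{rank} we get, unconditionally,
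\begin{equation}\label{key}
D(-A^*_\pp(\xx);s)\approx-\frac{L_2'}{L_2}(s+1)+\frac{r-\rho}{s-1}
=\frac r{s-1}-\frac{\Lambda'(s)}{\Lambda(s)}.
\end{equation}

Conjecture~\ref{tate} says that $\Lambda(s)\to\alpha\ne0$ as $s\to1$. If
$L_2$ is meromorphic at $2$, then $\Lambda'/\Lambda$ is holomorphic at $1$,
and \eqref{an} follows. If no continuation is assumed, let $s\to1$ with
$|\arg(s-1)|\le\theta<\pi/2$. The closed disc $U_s$ with centre $s$ and
radius $\frac12|s-1|\cos\theta$ lies in the half-plane $\Re>1$, and
Cauchy's inequality gives
\[
|(s-1)\Lambda'(s)|\le\frac2{\cos\theta}\max_{U_s}|\Lambda-\alpha|
\longrightarrow0.
\]
So \eqref{an} follows in this case too.

Under the additional hypothesis, $\Lambda$ is holomorphic and nonzero on
$\Re(s)\ge1$. Then \eqref{key} becomes
$D(-A^*_\pp(\xx);s)\approx r/(s-1)$. The numbers $A_\pp^*(\xx)$ are real
and bounded by \eqref{local}, so Lemma~\ref{taub} gives \eqref{tb}.
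\end{proof}

\begin{remark}\label{approach}
Sectors serve only to pass from $L_2$ to $L_2'/L_2$ when there is no
continuation, and we do not assert that step for tangential approach. For
every mode of approach, \eqref{key} shows that \eqref{an} is equivalent to
$\res_{s=2}L_2'/L_2=-\rho$. This is the form in which Tate's conjecture is
used in \cite[\S4]{HP} and restated in \cite[\S1]{HPW}.
\end{remark}

\section{Examples}

Identity \eqref{local} has no error term. We illustrate it in two cases.

\begin{example}
Let $\xx=C\times Y$ for a curve $Y$ of genus $g$. Then $B=J_Y$, and
$\Delta$ and $I$ are empty. The definition gives
$-A^*_\pp(\xx)=(a_\pp(C)-1)a_\pp(Y)/\qp$. This agrees with \eqref{local},
since $b_\pp(\xx)=2\qp+a_\pp(C)a_\pp(Y)$ by the K\"unneth formula.
\end{example}

\begin{example}
Suppose that divisor classes span $H^2(\xbar)(1)$, as they do when $\xbar$
is rational or ruled. Then $b_\pp(\xx)/\qp$ is the trace of $F_\pp$ on
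$\ns(\xbar)\otimes\qq$. Taking traces in the exact complex $N\otimes\qq$
and substituting in \eqref{local}, we find for almost all $\pp$ that
\[
-A^*_\pp(\xx)=\tr\Bigl(F_\pp\Bigm|
\frac{J_X(K')}{\tau B(\kbar)}\otimes\qq\Bigr)-\frac{a_\pp(B)}{\qp}.
\]
If $\xbar$ is rational, then $P=0$ and hence $B=0$. If in addition
$J_X(K')=J_X(K)$, then $-A_\pp(\xx)=r$ for almost all $\pp$, with no
averaging over primes.
\end{example}

\end{document}
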